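\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta_\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title{Weak Dirichlet processes and the identification problem for BSDEs: sharp hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

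\begin{abstract}
Let $(Y,Z,U)$ solve a BSDE driven by a continuous local martingale $M$ and a random measure. Suppose that $Y_t=v(t,X_t)$, where $X$ is a real weak Dirichlet process and $v$ is absolutely continuous in space. Bandini and Russo expressed $Z$ through $\partial_xv$ when $X$ has finite quadratic variation and $v$ is of class $C^{0,1}$. We show that either assumption can be dropped when $\br M$ is absolutely continuous. Thus any two of these three conditions give the formula, and we prove that no single one does. We also identify $U$ for a general integer-valued random measure and a Borel function $v$.
\end{abstract}

\section{Introduction}

This paper is about BSDEs of the form
\begin{align}\label{BSDE}
Y_t&=\xi+\int_{]t,T]}\tilde g(s,Y_{s-},Z_s)\,d\zeta_s+\int_{]t,T]\times\R}\tilde f(s,e,Y_{s-},U_s(e))\,\lambda(ds\,de)\nonumber\\
&\quad-\int_{]t,T]}Z_s\,dM_s-\int_{]t,T]\times\R}U_s(e)\,(\mu-\nu)(ds\,de),
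\end{align}
where $M$ is a continuous local martingale and $\mu$ is an integer-valued random measure with compensator $\nu$. In Markovian models $Y_t=v(t,X_t)$ for an underlying process $X$ and a deterministic function $v$. The \emph{identification problem} asks for $Z$ and $U$ in terms of $v$. When $X$ is a weak Dirichlet process with continuous martingale part $X^c$, the expected answer for $Z$ is
\begin{equation}\label{idZ}
Z_t=\partial_xv(t,X_t)\,\frac{d\br{X^c,M}_t}{d\br M_t}\qquad d\P\,d\br M_t\text{-a.e.}
\end{equation}

Bandini and Russo \cite[Theorem 3.8]{BR18} proved \eqref{idZ} for a special weak Dirichlet process $X$ of finite quadratic variation and $v\in C^{0,1}$, under integrability conditions on the jumps. They also identified $U$, under two restrictions on the predictable atoms of $\mu$. They removed one of these restrictions in \cite{BR20}. In \cite{BR24} they extended the underlying chain rule, which goes back to \cite{GR,BR17}, to weak Dirichlet processes of \emph{weakly} finite quadratic variation. There they also described the jump part of $v(t,X_t)$, in terms of the jump measure of $X$, for a class of nonsmooth $v$. In all these works \eqref{idZ} needs both a bound on the quadratic variation of $X$ and the joint continuity of $\partial_xv$.

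Less regular functions have been treated for more special processes. For diffusions, see Fuhrman and Tessitore \cite{FT} and, in the degenerate case, Zhang \cite{Zh}. Lowther \cite{Lo} obtained a chain rule for real semimartingales and Dirichlet processes. His functions are Lipschitz in space, have locally integrable variation in time, and satisfy further differentiability conditions.

We consider the following three conditions.
\begin{itemize}
\item[(Q)] $X$ has weakly finite quadratic variation.
\item[(R)] $v$ is of class $C^{0,1}$.
\item[(C)] $d\br M_t\ll dt$ almost surely.
\end{itemize}
The last one holds for every BSDE driven by a Brownian motion and a random measure. Let $X$ be real, and let $v$ be Borel and locally absolutely continuous in space. Our results are as follows.
\begin{enumerate}
\item Any two of (Q), (R), (C) imply \eqref{idZ} (Theorem \ref{T_Z}). The pair (Q), (R) is the known case. Under (R), (C), the process $X$ is an arbitrary weak Dirichlet process. Under (Q), (C), we need no regularity of $v$ in time, no nondegeneracy of $X$ and no density for $X_t$.
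\item None of the three conditions is enough alone, even if $v$ is $C^\infty$ in space. Among continuous functions $v(x)$ of locally bounded variation, absolute continuity is also necessary. Both new cases are false in dimension two (Theorem \ref{T_sharp}). Under (Q), (C), however, the formula holds in every dimension at the points where $v(t,\cdot)$ is approximately differentiable (Proposition \ref{P_diff}).
\item The field $U$ is identified for every Borel $v$, with no restriction on the atoms of $\mu$ and no integrability condition (Theorem \ref{T_U}).
\end{enumerate}

The new cases of Theorem \ref{T_Z} do not come from a chain rule for weak Dirichlet processes, since the corresponding chain rules are false (Remark \ref{R_nochain}). We use instead the fact that $Y$ is a semimartingale. Under (R) we invert $v$ away from its critical points and expand $X$ as a function of $Y$. Under (Q), (C) we compute the covariations directly at the points of differentiability. In both cases $v(t,\cdot)$ maps the remaining points to a Lebesgue null set, and an occupation estimate for $Y$ shows that $Z$ vanishes there.

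Section \ref{S_prel} contains the notations and two technical lemmas. Section \ref{S_main} treats the identification problem, and Section \ref{S_appl} gives applications. The proofs of the lemmas and the counterexamples are in the Appendix.

\section{Notations and preliminaries}\label{S_prel}

We fix $T>0$ and a filtered probability space satisfying the usual conditions. C\`adl\`ag processes on $[0,T]$ are kept constant after $T$. We write $\Var$ for the total variation on $[0,T]$, $|G|$ for the Lebesgue measure of a set $G$, and $\Sigma(t)$ for the section at time $t$ of a set $\Sigma\subset[0,T]\times\R^d$. A function $v$ is of class $C^{0,1}$ if $v$ and its first space derivatives are jointly continuous. Other notations are those of \cite{JS}.

\subsection{Integer-valued random measures}

Let $\mu=\sum_s\one_D(s)\,\delta_{(s,\beta_s)}$ be an integer-valued random measure on $]0,T]\times\R$. Let $\nu$ be a version of its compensator with $\nu(\{t\}\times\R)\le1$, and set
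\[
J=\{(\omega,t):\nu(\{t\}\times\R)>0\},\qquad K=\{(\omega,t):\nu(\{t\}\times\R)=1\}.
\]
Relations between processes or random sets hold up to evanescent sets. Every predictable subset of $D$ is contained in $K$, see \cite[Theorem 11.14]{HWY}. For $U\in\mathcal G^1_{\rm loc}(\mu)$, the process $\hat U_t=\int U_t(e)\,\nu(\{t\},de)$ is predictable, and $U\star(\mu-\nu)$ is the purely discontinuous local martingale with jumps $U_t(\beta_t)\one_D(t)-\hat U_t$.

The following link between $\mu$ and a c\`adl\`ag adapted process $X$ is used only for the identification of $U$.

\begin{hypothesis}\label{H_jump}
There are a predictable random field $\gamma$ and a predictable process $\gamma^0$, vanishing outside $J$, such that $\Delta X_t=\gamma_t(\beta_t)$ on $D$ and $\Delta X_t=\gamma^0_t$ on $J\setminus D$.
\end{hypothesis}

\begin{remark}\label{R_old}
Hypothesis 2.9 of \cite{BR18} requires $X=X^i+X^p$, where $X^i$ is quasi-left-continuous with $\Delta X^i_t=\tilde\gamma_t(\beta_t)\one_D(t)$ for a predictable field $\tilde\gamma$, and $X^p$ is predictable and jumps only on $J$. It implies Hypothesis \ref{H_jump}, with $\gamma=\tilde\gamma+\Delta X^p$ and $\gamma^0=\Delta X^p$.
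\end{remark}

\subsection{Weak Dirichlet processes and approximate derivatives}

For c\`adl\`ag processes $X$, $N$ we set $\de X_s=X_{s+\eps}-X_s$ and
\[
C_\eps(X,N)_t=\frac1\eps\int_0^t\de X_s\,\de N_s\,ds,\qquad
\|X\|_\eps^2=\frac1\eps\int_0^T|\de X_s|^2\,ds .
\]
Thus $|C_\eps(X,N)_t|\le\|X\|_\eps\|N\|_\eps$. For continuous $N$, the covariation $[X,N]$ of \cite{RV,BR17} is the u.c.p.\ limit of $C_\eps(X,N)$ as $\eps\to0$. The process $X$ has \emph{finite quadratic variation} if $t\mapsto\|X_{\cdot\wedge t}\|_\eps^2$ converges u.c.p. It has \emph{weakly finite quadratic variation} if the family $\|X\|_\eps$, for small $\eps$, is tight \cite{BR24}.

A c\`adl\`ag adapted process $A$ is \emph{orthogonal} if $[A,N]=0$ for all continuous local martingales $N$. A \emph{weak Dirichlet process} is a sum $X=X^c+A$, where $A$ is orthogonal and $X^c$ is a continuous local martingale with $X^c_0=0$. Then $[X,N]=\br{X^c,N}$, so $X^c$ is unique. In $\R^d$ this definition applies componentwise. A semimartingale is a weak Dirichlet process of finite quadratic variation, and $X^c$ is its usual continuous martingale part. We use the following chain rule from \cite[Section 3]{BR24}.

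\begin{theorem}[Bandini and Russo]\label{T_chain}
Let $X$ be a real weak Dirichlet process of weakly finite quadratic variation, and let $v\in C^{0,1}$. Then $v(\cdot,X)$ is a weak Dirichlet process with continuous martingale part $\int_0^\cdot\partial_xv(s,X_s)\,dX^c_s$.
\end{theorem}

The next two lemmas are proved in Appendix \ref{A_lem}.

\begin{lemma}\label{L_cov}
Let $N$ be a continuous local martingale with $N_0=0$.
\begin{itemize}
\item[(i)] Let $c$ be progressive with $|c|\le a$, and put $\bar c_r=\frac1\eps\int_{(r-\eps)^+}^rc_s\,ds$. Then
\[
\frac1\eps\int_0^tc_s\,\de N_s\,ds=\int_0^t\bar c_r\,dN_r+\frac1\eps\int_{(t-\eps)^+}^tc_s(N_{s+\eps}-N_t)\,ds .
\]
The supremum norm of this process has expectation at most $6a\,(\E\br N_T)^{1/2}$.
\item[(ii)] Let $d\br N_t\le dt$, and let $H$ be a bounded measurable process. Then
\begin{equation}\label{L4}
\E\,\frac1\eps\int_0^TH_s^2|\de N_s|^2\,ds\le C_T\,\|H\|^2_{L^4(d\P\,ds)} .
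\end{equation}
If $X$ is a weak Dirichlet process of weakly finite quadratic variation, then $\int_0^TH\,dC_\eps(X,N)\to\int_0^TH\,d\br{X^c,N}$ in probability.
\end{itemize}
\end{lemma}

Let $v:[0,T]\times\R^d\to\R$ be Borel. The function $v(t,\cdot)$ is \emph{approximately differentiable} at $x$, with gradient $\nabla v(t,x)=p$, if for every $\eta>0$ the set
\[
S_{p,\eta}(t,x)=\{x':|v(t,x')-v(t,x)-p\cdot(x'-x)|>\eta|x'-x|\}
\]
has Lebesgue density zero at $x$. We denote by $\mathcal D$ the set of such points $(t,x)$.

\begin{lemma}\label{L_cover}
The set $\mathcal D$ and the map $\nabla v$ are Borel. For each $\eta>0$ there are a countable Borel partition $(\Sigma_k)$ of $\mathcal D$ and vectors $p_k$ such that $|\nabla v-p_k|\le\eta$ on $\Sigma_k$ and $x\mapsto v(t,x)-p_k\cdot x$ is $\eta$-Lipschitz on $\Sigma_k(t)$ for every $t$.
\end{lemma}

\section{BSDEs driven by an integer-valued random measure}\label{S_main}

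In \eqref{BSDE}, $M_0=0$, $\zeta$ is a continuous adapted nondecreasing process and $\lambda$ is a predictable random measure. A solution consists of a c\`adl\`ag adapted $Y$, a progressive $Z$ with $\int_0^TZ^2\,d\br M<\infty$, and $U\in\mathcal G^1_{\rm loc}(\mu)$. As in the proofs of \cite{BR18}, the two drift integrals over $]0,t]$ are understood to define a predictable process of finite variation. The only property of a solution that we use is
\begin{equation}\label{fwd}
Y=Y_0+\int_0^\cdot Z\,dM+U\star(\mu-\nu)+\Gamma,\qquad\Gamma\text{ predictable of finite variation.}
\end{equation}
In particular $Y$ is a special semimartingale and $Y^c=\int_0^\cdot Z\,dM$.

\subsection{Identification of the solution}

We begin with $Z$. By convention, $\partial_xv(t,x)=0$ where $v(t,\cdot)$ has no finite derivative.

\begin{theorem}\label{T_Z}
Let $X$ be a real weak Dirichlet process. Let $v$ be a Borel function such that $v(t,\cdot)$ is locally absolutely continuous for every $t$. Let $(Y,Z,U)$ solve \eqref{BSDE} with $Y=v(\cdot,X)$. If two of the conditions \textup{(Q), (R), (C)} hold, then \eqref{idZ} holds.

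Under \textup{(R)}, each of the following conditions also implies \eqref{idZ}:
\begin{itemize}
\item[\textup{(C$'$)}] $d\br M\ll m$ a.s., for some deterministic finite measure $m$ on $[0,T]$;
\item[\textup{(V)}] $x\mapsto\Var v(\cdot,x)$ is locally integrable.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (V) is the condition on time variation used in \cite{Lo}. It holds if $v$ is $C^1$ in both variables. For such $v$, formula \eqref{idZ} is therefore true for all real weak Dirichlet processes $X$ and all $M$.
\end{remark}

The proof rests on three propositions. In each of them $(Y,Z,U)$ solves \eqref{BSDE}, $v$ is Borel and $Y=v(\cdot,X)$.

\begin{proposition}\label{P_diff}
Let $X$ be an $\R^d$-valued weak Dirichlet process, and assume \textup{(Q)} and \textup{(C)}. Then
\[
Z_t=\nabla v(t,X_t)\cdot\frac{d\br{X^c,M}_t}{d\br M_t}\qquad d\P\,d\br M_t\text{-a.e.\ on }\{(t,X_t)\in\mathcal D\}.
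\]
\end{proposition}

\begin{proof}
Let $\alpha$ be a predictable density of $\br M$ and put $N=\int_0^\cdot(1+\alpha)^{-1/2}dM$, so that $d\br N_t\le dt$. By the Kunita--Watanabe inequality, $d\br{X^c,N}=x_s\,ds$ and $d\br{Y^c,N}=y_s\,ds$ with predictable densities. We have to show that
\[
\Xi:=\int_0^T\one_{\mathcal D}(s,X_s)\,|y_s-\nabla v(s,X_s)\cdot x_s|\,ds=0\quad\text{a.s.}
\]
Fix $\eta>0$ and take $(\Sigma_k,p_k)$ from Lemma \ref{L_cover}. Apply Lusin's theorem to the finite measure $\E\int_0^T\delta_{(s,X_s)}\,ds$. After splitting the sets and discarding a null set, we may assume that each $\Sigma_k$ is compact and that $v$ is continuous on it. Put
\[
O_k=\{s:(s,X_s)\in\Sigma_k\},\qquad\Xi_k=\int_{O_k}|y_s-p_k\cdot x_s|\,ds .
\]

\emph{Step 1: an adapted approximation of the increments.} Fix $k$. The process $R=Y-p_k\cdot X$ is weak Dirichlet with weakly finite quadratic variation. For $t\ge0$ define
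\[
u(t,x)=\inf\{v(t,x')-p_k\cdot x'+\eta|x-x'|:x'\in\Sigma_k(t)\},\qquad\inf\emptyset=+\infty .
\]
This function is lower semicontinuous. If $\Sigma_k(t)\ne\emptyset$, then $u(t,\cdot)$ is $\eta$-Lipschitz and equals $v(t,x)-p_k\cdot x$ on $\Sigma_k(t)$. Hence $c_s=u(s+\eps,X_s)-R_s$ is progressive, and
\begin{equation}\label{good}
|\de R_s-c_s|\le\eta\,|\de X_s|\qquad\text{whenever }s+\eps\in O_k .
\end{equation}

\emph{Step 2: the exceptional times.} Let $O'=\{s\in O_k:s+\eps\notin O_k\}$. Translations are continuous in $L^1$, so $\E|O'|\to0$ as $\eps\to0$. Choose deterministic numbers $L=L_\eps\to\infty$ with $L\sqrt\eps\to0$ and $L^2\,\E|O'|\to0$. Set
\[
\tilde c=c\,\one_{\{|c|\le L\sqrt\eps\}},\qquad O''=\{s\in O_k\setminus O':|c_s|>L\sqrt\eps\}.
\]
By \eqref{good} and Chebyshev's inequality, $|O''|\le L^{-2}(\|R\|_\eps+\eta\|X\|_\eps)^2$. Since also $|O''|\le T$, we get $\E|O''|\to0$. As $\tilde c=0$ on $O''$,
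\[
\frac1\eps\int_{O'\cup O''}|\de R-\tilde c|\,|\de N|\,ds\le\big(\|R\|_\eps+L|O'|^{1/2}\big)\Big(\frac1\eps\int_{O'\cup O''}|\de N|^2ds\Big)^{1/2}.
\]
By \eqref{L4}, this tends to zero in probability.

\emph{Step 3: conclusion.} Let $H_s=\one_{O_k}(s)\operatorname{sign}(y_s-p_k\cdot x_s)$. Lemma \ref{L_cov}(ii) gives $\int_0^TH\,dC_\eps(R,N)\to\Xi_k$. Lemma \ref{L_cov}(i) gives $\frac1\eps\int_0^TH\tilde c\,\de N\,ds\to0$, because $|\tilde c|\le L\sqrt\eps$. With \eqref{good} and Step 2, we obtain
\[
\Xi_k\le\frac\eta\eps\int_{O_k}|\de X|\,|\de N|\,ds+o_\P(1).
\]
The sets $O_k$ are disjoint. Summing over $k\le n$, and then letting $\eps\to0$ and $n\to\infty$, we find for every $a>0$
\[
\P\Big(\sum_k\Xi_k>2a\Big)\le\limsup_{\eps\to0}\P\big(\eta\,\|X\|_\eps\|N\|_\eps>a\big).
\]
By (Q), the right-hand side tends to zero with $\eta$. Since $\Xi\le\sum_k\Xi_k+\eta\int_0^T|x_s|\,ds$, it follows that $\Xi=0$.
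\end{proof}

\begin{proposition}\label{P_inv}
Let $X$ be a real weak Dirichlet process, and assume \textup{(R)}. Then \eqref{idZ} holds on the set $\{\partial_xv(t,X_t)\ne0\}$.
\end{proposition}

\begin{proof}
Let $I\times I'$ be a compact rectangle with rational corners on which $\partial_xv$ does not vanish. Let $\pi,\pi'$ be the nearest point projections onto $I,I'$, let $x_0\in I'$, and put
\[
\tilde v(t,x)=v(\pi t,x_0)+\int_{x_0}^x\partial_xv(\pi t,\pi'x')\,dx' .
\]
Then $\tilde v\in C^{0,1}$, $\tilde v=v$ on $I\times I'$, and $|\partial_x\tilde v|$ is bounded away from zero. So its inverse $w$ in the space variable is of class $C^{0,1}$. Theorem \ref{T_chain}, applied to the semimartingale $Y$, shows that $\tilde X=w(\cdot,Y)$ satisfies
\[
[\tilde X,M]=\int_0^\cdot\partial_yw(s,Y_s)\,Z_s\,d\br M_s .
\]
On the event $\{X_s\in I'\text{ for all }s\in I\}$ we have $X=\tilde X$ on $I$. On this event, $C_\eps(X,M)$ and $C_\eps(\tilde X,M)$ have the same increments over any compact interval interior to $I$, once $\eps$ is small. Hence, a.s.\ on this event,
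\[
d\br{X^c,M}_s=\frac{Z_s}{\partial_xv(s,X_s)}\,d\br M_s\quad\text{on }I .
\]
Every continuity time $t\in\,]0,T[$ of $X$ with $\partial_xv(t,X_t)\ne0$ is covered in this way by one of countably many rectangles. The jump times of $X$ are not charged by $d\br M$.
\end{proof}

The third proposition handles the remaining points. Part (i) is a qualitative estimate of Krylov type \cite{Kr}. The idea of using the local time of the difference of two independent copies is taken from Lowther's work \cite{Lo}.

\begin{proposition}\label{P_null}
Let $X$ be real, c\`adl\`ag and adapted, and let $\Sigma\subset[0,T]\times\R$ be Borel. Then $Z=0$ $d\P\,d\br M$-a.e.\ on $\{(t,X_t)\in\Sigma\}$ in each of the following cases:
\begin{itemize}
\item[(i)] \textup{(C$'$)} holds, and $v(t,\Sigma(t))$ is Lebesgue null for every $t$;
\item[(ii)] \textup{(R)} and \textup{(V)} hold, and $\Sigma=\{\partial_xv=0\}$.
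\end{itemize}
\end{proposition}

\begin{proof}
For a special semimartingale with canonical decomposition $S=S_0+N+A$, put $n(S)=\E[\sup|N|+\Var A]$. If $n(S)<\infty$, then
\begin{equation}\label{occ}
\E\int_0^T\one_{\{|S_t|\le h\}}\,d\br{S^c}_t\le8h\,n(S),\qquad h>0 .
\end{equation}
To see this, apply It\^o's formula to $\varphi\in C^2$ with $\varphi'(0)=0$ and $\one_{[-h,h]}\le\varphi''\le\one_{[-2h,2h]}$. We have $|\varphi'|\le2h$, the jump terms are nonnegative, and $\int\varphi'(S_-)\,dN$ is a martingale.

We must show that $\int_0^T\one_\Sigma(t,X_t)\,d\br{Y^c}_t=0$. By stopping $Y$ we may assume that $n(Y)<\infty$. The identity $Y_t=v(t,X_t)$ still holds $d\br{Y^c}$-a.e., which is all we need.

(i) Write $d\br{Y^c}_t=a_t\,m(dt)$. Define the measures $\rho_t=\E[(a_t\wedge1)\,\delta_{Y_t}]$, and set
\[
q_h(t)=h^{-1}(\rho_t\otimes\rho_t)\{|y-y'|\le h\}.
\]
Let $Y'$ be an independent copy of $Y$ on the product filtered space. Then \eqref{occ} for $S=Y-Y'$ gives $\int q_h\,dm\le16\,n(Y)$. By Fatou's lemma, $\liminf_{k}q_{1/k}(t)<\infty$ for $m$-a.e.\ $t$.

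Fix such a $t$ and a compact null set $F$. The number $n_h$ of intervals $[jh,(j+1)h[$ meeting $F$ satisfies $hn_h\to0$. The Cauchy--Schwarz inequality gives $\rho_t(F)^2\le hn_h\,q_h(t)$, so $\rho_t(F)=0$. Thus $\rho_t$ is absolutely continuous. Since $v(t,\Sigma(t))$ is null, $a_t\one_\Sigma(t,X_t)=0$ a.s. We conclude by Fubini's theorem.

(ii) Fix $r>0$, and let $\varpi$ be a modulus of continuity of $\partial_xv$ on $[0,T]\times[-r-1,r+1]$. Let $h\le1$. If $(t,X_t)\in\Sigma$ and $|X_t|\le r$, then $|v(t,X_t)-v(t,x)|\le h\varpi(h)$ for $|x-X_t|\le h$. Hence, $d\br{Y^c}$-a.e.,
\[
\one_\Sigma(t,X_t)\one_{\{|X_t|\le r\}}\le\frac1{2h}\int_{-r-1}^{r+1}\one_{\{|Y_t-v(t,x)|\le h\varpi(h)\}}\,dx .
\]
Apply \eqref{occ} to $S=Y-v(\cdot,x)$. The integral of the left-hand side against $d\P\,d\br{Y^c}$ is then at most
\[
4\varpi(h)\int_{-r-1}^{r+1}\big(n(Y)+\Var v(\cdot,x)\big)\,dx ,
\]
which tends to zero with $h$.
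\end{proof}

\begin{proof}[Proof of Theorem \ref{T_Z}]
Under (Q) and (R), Theorem \ref{T_chain} gives $\int Z\,dM=\int\partial_xv(s,X_s)\,dX^c_s$. Taking the bracket with $M$ yields \eqref{idZ}.

Assume (Q) and (C). Let $\Sigma$ be the set of $(t,x)$ at which $v(t,\cdot)$ has no finite derivative. It is Borel, since $v$ is continuous in $x$. Outside $\Sigma$, \eqref{idZ} follows from Proposition \ref{P_diff}. An absolutely continuous function is differentiable a.e.\ and maps null sets to null sets. So Proposition \ref{P_null}(i) applies, and both sides of \eqref{idZ} vanish on $\Sigma$.

Finally, assume (R) and one of (C), (C$'$), (V), and let $\Sigma=\{\partial_xv=0\}$. Outside $\Sigma$ we use Proposition \ref{P_inv}. By Sard's theorem for $C^1$ functions of one variable, $v(t,\Sigma(t))$ is null. So Proposition \ref{P_null} shows that both sides of \eqref{idZ} vanish on $\Sigma$.
\end{proof}

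We turn to $U$. A comparison of jumps is enough here, and $X$ need not be a weak Dirichlet process.

\begin{theorem}\label{T_U}
Let $X$ be an $\R^d$-valued c\`adl\`ag adapted process satisfying Hypothesis \ref{H_jump}. Let $v$ be Borel, and let $(Y,Z,U)$ solve \eqref{BSDE} with $Y=v(\cdot,X)$. Then there is a predictable process $l$ such that
\begin{equation}\label{idU}
U_t(e)=v(t,X_{t-}+\gamma_t(e))-v(t,X_{t-}+\gamma^0_t)+l_t\one_K(t)\qquad d\P\,\nu(dt\,de)\text{-a.e.}
\end{equation}
\end{theorem}

\begin{proof}
The process $\Pi=Y_-+\Delta\Gamma-\hat U$ is predictable, and \eqref{fwd} gives
\begin{equation}\label{jump}
v(t,X_t)=\Pi_t+U_t(\beta_t)\one_D(t),\qquad t>0 .
\end{equation}
So the predictable set $\{U_t(e)\ne v(t,X_{t-}+\gamma_t(e))-\Pi_t\}$ is not charged by $\mu$, hence not by $\nu$. Put $l_t=v(t,X_{t-}+\gamma^0_t)-\Pi_t$. It remains to show that $l=0$ $d\P\,d\nu$-a.e.\ outside $K$.

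By \eqref{jump}, $l=0$ on $J\setminus D$. Thus $J\cap\{l\ne0\}$ is a predictable subset of $D$, and so it lies in $K$. Again by \eqref{jump}, $\{l\ne0\}\setminus J\subset D\cup\{\Delta X\ne0\}$. This set has countable sections, and $\nu(\{t\}\times\R)=0$ outside $J$. Hence $\nu$ does not charge $\{l\neq0\}\setminus J$.
\end{proof}

\begin{remark}
The term $l\one_K$ cannot be avoided, because $l\one_K\star(\mu-\nu)=0$. In the situation of Remark \ref{R_old}, $\tilde\gamma=0$ a.e.\ on $J$ and $\Delta X^p=0$ outside $J$. The difference of values of $v$ in \eqref{idU} then equals $v(t,X_{t-}+\tilde\gamma_t(e))-v(t,X_{t-})$ a.e. So Theorems \ref{T_Z} and \ref{T_U} contain Theorems 3.8 and 3.14 of \cite{BR18}. The condition $J=K$, which is still assumed in \cite{BR20}, is not needed. The additional $\mathcal G^2_{\rm loc}(\mu)$ condition of \cite{BR18} holds automatically.
\end{remark}

\subsection{Sharpness of the hypotheses}

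We say that \emph{identification fails} if $Z\ne0$ and $d\br{X^c,M}/d\br M=0$ on a set of positive $d\P\,d\br M$-measure. Then \eqref{idZ} is false, whatever finite values are assigned to the derivative of $v$. The next result is proved in Appendix \ref{A_ex}.

\begin{theorem}\label{T_sharp}
For each of the cases \textup{(a)--(e)} there are a weak Dirichlet process $X$, a Borel function $v$ and a solution of \eqref{BSDE} with zero generators and $Y=v(\cdot,X)$, for which identification fails.
\begin{itemize}
\item[(a)] $X$ is real, \textup{(Q)} and \textup{(C$'$)} hold, and $v(t,\cdot)\in C^\infty$ for all $t$.
\item[(b)] $X$ is real and $v(t,x)=f(t)+\phi(x)$, with $f$ continuous and $\phi\in C_c^\infty$. In particular \textup{(R)} holds.
\item[(c)] $X$ is real, \textup{(C)} holds, and $v(t,\cdot)\in C^\infty$ for all $t$.
\item[(d)] $X$ is continuous with values in $\R^2$, \textup{(C)} holds, and $v$ is a polynomial in $x$ alone.
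\item[(e)] $X$ is continuous with values in $\R^2$, \textup{(Q)} and \textup{(C)} hold, and $v(t,\cdot)$ is Lipschitz uniformly in $t$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(f)] Let $v:\R\to\R$ be continuous and of locally bounded variation. If $v$ is not locally absolutely continuous, then identification fails for some real weak Dirichlet process $X$ and some solution with $Y=v(X)$, satisfying \textup{(Q)} and \textup{(C)}.
\end{itemize}
\end{theorem}

\begin{remark}\label{R_nochain}
The proof of (d) gives a real orthogonal process whose square has a nonzero martingale part. The proof of (e) gives a real orthogonal process $A$ of finite quadratic variation and a function $F$, Lipschitz in space, such that $F(t,A_t)$ has a nonzero martingale part. Both examples live in a Brownian filtration. So the two new cases of Theorem \ref{T_Z} depend on $Y$ being a semimartingale. The process $X$ in (b) has jumps, and we do not know whether (R) alone suffices for continuous $X$.
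\end{remark}

\section{Applications}\label{S_appl}

\subsection{BSDEs driven by a Brownian motion and a random measure}

If $M=W$ is a Brownian motion, then (C) holds, and either of (Q), (R) is enough. Consider for instance
\[
X=X_0+A+\int_0^\cdot\sigma_s\,dW_s+g\star(\mu-\nu),
\]
where $\sigma$ is progressive with $\int_0^T\sigma_s^2\,ds<\infty$, $g\in\mathcal G^1_{\rm loc}(\mu)$, and $A$ is a continuous adapted process of zero quadratic variation. This covers jump-diffusions, as well as the solutions of equations with distributional drift that are Dirichlet processes.

\begin{corollary}\label{C_W}
Let $(Y,Z,U)$ solve \eqref{BSDE} with $M=W$ and $Y=v(\cdot,X)$, where $v$ is Borel and locally absolutely continuous in space. Then $Z_t=\sigma_t\,\partial_xv(t,X_t)$ $d\P\,dt$-a.e., and for some predictable $l$,
\[
U_t(e)=v(t,X_{t-}+g_t(e)-\hat g_t)-v(t,X_{t-}-\hat g_t)+l_t\one_K(t)\qquad d\P\,\nu(dt\,de)\text{-a.e.}
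\]
\end{corollary}

\begin{proof}
The process $X$ is weak Dirichlet with $X^c=\int\sigma\,dW$, and it satisfies (Q). Hypothesis \ref{H_jump} holds with $\gamma=g-\hat g$ and $\gamma^0=-\hat g$. Apply Theorems \ref{T_Z} and \ref{T_U}.
\end{proof}

For a Poisson measure, $\hat g=0$ and $K=\emptyset$. The formulas of \cite[Section 4.1]{BR18}, proved there for $v\in C^{0,1}$, thus hold whenever $v$ is locally Lipschitz in space, however degenerate $\sigma$ is.

\subsection{Piecewise deterministic processes}

Let $X$ be a piecewise deterministic process and let $\mu=\sum_s\one_{\{\Delta X_s\ne0\}}\delta_{(s,X_s)}$. Hypothesis \ref{H_jump} holds with $\gamma_t(e)=e-X_{t-}$ and $\gamma^0=0$. If $Y=v(\cdot,X)$ with $v$ Borel, Theorem \ref{T_U} gives
\[
U_t(e)=v(t,e)-v(t,X_{t-})+l_t\one_K(t)\qquad d\P\,\nu(dt\,de)\text{-a.e.}
\]
This includes processes which, on reaching a boundary, jump with a probability strictly between $0$ and $1$. For them $J\ne K$, a case excluded in \cite{BR18,BR20}.

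\appendix
\section*{Appendix}
\section{Proofs of the technical results of Section \ref{S_prel}}\label{A_lem}

\begin{proof}[Proof of Lemma \ref{L_cov}]
(i) The identity is the stochastic Fubini theorem. By Doob's inequality, the two terms contribute at most $2a$ and $4a$ times $(\E\br N_T)^{1/2}$.

(ii) The Burkholder inequality gives $\E|\de N_s|^4\le C\eps^2$, and \eqref{L4} follows by Cauchy--Schwarz. If $H$ is a step process with random values on a deterministic partition, the convergence follows from $[X,N]=\br{X^c,N}$. Such processes $H'$ are dense in $L^4(d\P\,ds)$. We conclude by \eqref{L4}, the tightness of $\|X\|_\eps$, and the bounds
\begin{align*}
\Big|\int_0^T(H-H')\,dC_\eps(X,N)\Big|^2&\le\|X\|_\eps^2\;\frac1\eps\int_0^T(H-H')^2|\de N|^2\,ds,\\
\Big|\int_0^T(H-H')\,d\br{X^c,N}\Big|^2&\le\br{X^c}_T\int_0^T(H-H')^2\,ds .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_cover}]
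We follow the argument of \cite[3.1.8]{Fe}, with a parameter. Let $\mathcal D_{p,\eta}$ be the set of $(t,x)$ such that $S_{p,\eta}(t,x)$ has density zero at $x$. It is Borel by Fubini's theorem. If $\mathcal D_{p,\eta}$ meets $\mathcal D_{p',\eta'}$, then $|p-p'|\le\eta+\eta'$, because open cones have positive density. Hence $\mathcal D=\bigcap_n\bigcup_{p\in\mathbb Q^d}\mathcal D_{p,1/n}$, and $\nabla v$ is a pointwise limit of Borel maps with values in $\mathbb Q^d$.

For $p\in\mathbb Q^d$ and $n\ge1$, consider the Borel set of those $(t,x)\in\mathcal D\cap\mathcal D_{p,\eta/2}$ for which
\[
|S_{p,\eta/2}(t,x)\cap B(x,r)|\le2^{-d-2}|B(x,r)|\qquad\text{for all }r\le1/n .
\]
These sets cover $\mathcal D$, and $|\nabla v-p|\le\eta$ on each. Let $(t,x)$ and $(t,x')$ belong to one of them, with $0<r=|x-x'|\le1/n$. The ball with diameter $[x,x']$ has measure $2^{-d}|B(x,r)|$. It therefore contains a point outside both $S_{p,\eta/2}(t,x)$ and $S_{p,\eta/2}(t,x')$. Comparing with this point gives $|v(t,x)-v(t,x')-p\cdot(x-x')|\le\eta r$. It remains to cut these sets along spatial cubes of diameter $1/n$ and to make them disjoint.
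\end{proof}

\section{Proof of Theorem \ref{T_sharp}}\label{A_ex}

We take $T=1$. Let $W$ be a Brownian motion with usual filtration $(\mathcal G_u)$. Let $B$ be $W$ stopped when its $1/3$-H\"older seminorm first exceeds $1$; this stopping time is a.s.\ positive. Then $|B_u-B_{u'}|\le|u-u'|^{1/3}$, and $|B|\le1$ on $[0,1]$. In (a)--(e) we take $\mu=0$, $Y=M$ and $Z=1$, with $M\not\equiv0$. It suffices to write $M=v(\cdot,X)$ with $X$ orthogonal, or at least with $d\br{X^c,M}$ vanishing on a set charged by $d\P\,d\br M$.

\subsection{Rapidly oscillating processes}

Call a process $H$ \emph{delayed} if it is bounded and c\`adl\`ag and if, for some $h>0$, each $H_t$ is $\mathcal F_{(t-h)^+}$-measurable. Put
\[
\mathcal N(A)=\sup\E\sup_t|C_\eps(A,N)_t|,
\]
where the first supremum is over $\eps\le1$ and continuous martingales $N$ with $N_0=0$ and $\E\br N_1\le1$.

\begin{lemma}\label{L_osc}
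\begin{itemize}
\item[(i)] Let $H$ be delayed, and let $b$ be a c\`adl\`ag $1$-periodic function of mean zero. Let $a>0$ satisfy $\|b\|_\infty\|H\|_\infty\le a$. Then $A=b(\cdot/p)H$ is orthogonal for every $p>0$, and $\mathcal N(A)\le12a$ for all small $p$.
\item[(ii)] If the $A^n$ are orthogonal and $\sum_n(\|A^n\|_\infty+\mathcal N(A^n))<\infty$, then $\sum_nA^n$ is orthogonal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\eps\le h$ we apply Lemma \ref{L_cov}(i) to the adapted process $c=\de A$, which is bounded by $2a$. This gives the bound $12a$ for these $\eps$. Moreover $\bar c_r\to0$ at every continuity time $r>0$ of $A$. So $[A,N]=0$, by dominated convergence for stochastic integrals and the continuity of $N$.

For $\eps>h$, separate the terms $A_{s+\eps}$ and $A_s$ in $C_\eps(A,N)_t$. In the first integral, the times $s>1-\eps$ contribute at most $2a\sup|N|$, whose expectation is at most $4a$. Two integrals of the form $\frac1\eps\int b(s/p)\Phi(s)\,ds$ remain. Here $\Phi(s)=\one_I(s)H_s\,\de N_{s-e}$, with $e\in\{0,\eps\}$ and $I\subset[e,1]$ an interval. Since $b$ has mean zero,
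\[
\Big|\int b(s/p)\Phi(s)\,ds\Big|\le\frac{\|b\|_\infty}p\int_0^p\|\Phi-\Phi(\cdot-q)\|_{L^1(\R)}\,dq .
\]
From $\E\int_0^1|\delta_qN_s|\,ds\le\sqrt q$ we get
\[
\E\sup_I\|\Phi-\Phi(\cdot-q)\|_{L^1(\R)}\le(2\sqrt q+8q)\|H\|_\infty+4\Big(\E\int_0^1|\delta_qH_s|^2ds\Big)^{1/2}.
\]
This bound does not depend on $N$ or $\eps$, and it tends to zero with $q$. As $1/\eps\le1/h$, the two integrals contribute at most $8a$ for small $p$.

(ii) By localization and scaling it is enough to test against the martingales in the definition of $\mathcal N$. For these, the contribution of the tail of the series is small uniformly in $\eps$.
\end{proof}

\subsection{Proof of (a)}

Let $I_1=[0,1/8]$. Given $I_k$, of length $\ell_k=8^{-k}$, let $I_{2k}$ and $I_{2k+1}$ be the closed subintervals of lengths $\ell_{2k}$ and $\ell_{2k+1}$ at its left and right ends. Generation $n$ consists of the $I_k$ with $2^n\le k<2^{n+1}$. Let $G$ be the resulting Cantor set. Let $c$ be the distribution function of the measure on $G$ giving mass $2^{-n}$ to each interval of generation $n$. Put $\mathcal F_t=\mathcal G_{c(t)}$ and $M_t=B_{c(t)}$. Then (C$'$) holds with $m=dc$.

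\emph{Step 1: a process of zero quadratic variation equal to $M$ on $G$.} Let $\xi_k$ be the increment of $M$ over $I_{2k}$, and set
\[
\chi_k(t)=\big(1-\operatorname{dist}(t,I_{2k+1})/\ell_{2k+1}\big)^+,\qquad A=\sum_{k\ge1}\xi_k\chi_k .
\]
Both gaps of $G$ adjacent to $I_{2k+1}$ have length at least $3\ell_k/4$, whereas $\ell_{2k+1}\le\ell_k/64$. So the support of $\chi_k$ lies to the right of $I_{2k}$ and meets $G$ only within $I_{2k+1}$. The supports in one generation are disjoint, and $|\xi_k|\le2^{-n/3}$ in generation $n$. Hence $A$ is continuous and adapted.

For $t\in G$, the sum over the generations before $n$ is the value of $M$ at the left end of the interval of generation $n$ containing $t$. Thus $A=M$ on $G$. Furthermore
\[
\|\chi_k\|_\eps^2\le12\min(\eps/\ell_{2k+1},\,\ell_{2k+1}/\eps).
\]
So $\sum_k\|\chi_k\|_\eps$ is bounded in $\eps$, and each term tends to zero. Since $\xi_k\to0$, we get $\|A\|_\eps\to0$.

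\emph{Step 2: encoding $M$ outside $G$.} Partition $[0,1]\setminus G$ into countably many intervals $\Delta_j=[a_j,b_j[$, one of them closed at $1$, each at positive distance from $G$. On $\Delta_j$, the process $M$ is constant and $A$ has a deterministic Lipschitz constant. Let $h_j\in\,]0,1]$. For $t\in\Delta_j$, let $t'$ be the last point of $a_j+h_j\Z$ not exceeding $t$, and put
\[
X_t=h_j\big(\lfloor A_{t'}/h_j\rfloor+M_t/4\big),\qquad v(t,x)=4\psi(x/h_j).
\]
Here $\psi$ is smooth, $1$-periodic, and equal to the identity on $[-1/4,1/4]$. For $t\in G$ put $X_t=A_t$ and $v(t,x)=x$. Then $M=v(\cdot,X)$.

The process $P^j=(X-A)\one_{\Delta_j}$ satisfies $|P^j|\le C_jh_j$ and $\Var P^j\le C_j$, with $C_j$ deterministic and independent of $h_j$. Therefore
\[
\|P^j_{\cdot\wedge t}\|_\eps^2\le2\sup|P^j|\Var P^j\le2C_j^2h_j\qquad\text{for all }t,\eps .
\]
Choose $h_j$ so that $C_jh_j$ and $2C_j^2h_j$ are at most $4^{-j}$. Then $X=A+\sum_jP^j$ is c\`adl\`ag. Each partial sum is $A$ plus a process of finite variation, so it is orthogonal and has finite quadratic variation. By the uniform bound on the tails, both properties pass to $X$.\qed

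\subsection{Proof of (b)}

\emph{Step 1: a martingale which moves only on a deterministic graph.} We use a time change whose value encodes the current value of $B$. For $u\in[0,1[$ let $u_n=2^{-n}\lfloor2^nu\rfloor$, and let $i_n=2^n(u_n-u_{n-1})$ be the binary digits of $u$. Put $a_n=2\cdot2^{-n/3}$, $S_0=0$, and
\[
e_n=\one_{\{B_{u_n}\ge S_{n-1}\}},\qquad S_n=S_{n-1}+(2e_n-1)a_n .
\]
Since $a_{n-1}+2^{-n/3}\le2a_n$, induction gives $|B_{u_n}-S_n|\le a_n$. Hence $B_u=\sum_{n\ge1}(2e_n-1)a_n$. Define
\[
\theta_u=\sum_{n\ge1}\big(2i_n3^{1-2n}+2e_n3^{-2n}\big),\qquad
f\Big(\sum_{k\ge1}2d_k3^{-k}\Big)=\sum_{n\ge1}(2d_{2n}-1)a_n ,
\]
where $d_k\in\{0,1\}$. The function $f$ is continuous on the ternary Cantor set, and we extend it affinely across the gaps. Then $|f|\le8$ and $f(\theta_u)=B_u$.

The process $\theta$ is $(\mathcal G_u)$-adapted, and $e_n$ depends on $u$ only through $i_1,\dots,i_n$. If $u<u'$ first differ in digit $n$, it follows that $\theta_{u'}-\theta_u\ge3^{1-2n}$. Set $\theta_1=\infty$ and $\tau_t=\inf\{u:\theta_u>t\}$. These are stopping times with $\tau_0=0$, $\tau_1=1$ and $\tau_{\theta_u}=u$ for $u<1$. Moreover $|\tau_t-\tau_s|\le2^{-n}$ when $|t-s|\le9^{-n}$.

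Let $\mathcal F_t=\mathcal G_{\tau_t}$, $M_t=B_{\tau_t}$ and $R=M-f$. Then $M$ is a nonzero continuous martingale, $|R|\le9$, and $R$ has a deterministic modulus of continuity. As $R$ vanishes on the range of $\theta$, both $\tau$ and $M$ are constant on any interval on which $R$ has no zero.

\emph{Step 2: construction of $X$.} For $k\ge0$ choose $h_k>0$ such that $|R_t-R_s|\le2^{-k}$ when $|t-s|\le2h_k$. Put $t_k=(h_k\lfloor t/h_k\rfloor-h_k)^+$. Let $E_k$ be the set of $(\omega,t)$ for which $k$ is the first index with $|R_{t_k}|>2^{-k}$. The sets $E_k$ partition $\{R\ne0\}$. On $E_k$ we have $|R_t|\le9\cdot2^{-k}$. Also $R$ has no zero on $[t_k,t]$, so that $R_t=M_{t_k}-f(t)$ on $E_k$.

Take $\varphi\in C_c^\infty(]0,1[)$ mapping some interval homeomorphically onto $[-9,9]$. On $I_k=[(k+2)^{-2},(k+1)^{-2}]$ set
\[
\phi(x)=2^{-k}\varphi\big((x-\min I_k)/|I_k|\big).
\]
Extend $\phi$ evenly, and by zero elsewhere. Since $|I_k|$ decays only polynomially, $\phi\in C_c^\infty$. There are continuous maps $\psi_k:[-9\cdot2^{-k},9\cdot2^{-k}]\to I_k$ with $\phi\circ\psi_k=\mathrm{id}$.

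The process $H^k=\one_{E_k}\psi_k(R)$ is delayed, by the above expression for $R$ on $E_k$. It is bounded by $(k+1)^{-2}$. Let $b$ be $1$-periodic, equal to $1$ on $[0,1/2[$ and to $-1$ on $[1/2,1[$. By Lemma \ref{L_osc}, the process
\[
X=\sum_kb(\cdot/p_k)H^k
\]
is orthogonal for suitable $p_k$. Since $\phi$ is even and $\phi(0)=0$, we have $\phi(X)=R$. That is, $M_t=f(t)+\phi(X_t)$.\qed

\subsection{Proof of (c)}

Take $\mathcal F_t=\mathcal G_t$ and $M=B$. For $n\ge0$ put
\[
t_n=(8^{-n}\lfloor8^nt\rfloor-8^{-n})^+,\qquad L^n_t=2^{-n}\lfloor2^nB_{t_n}\rfloor .
\]
The processes $L^n$ are delayed, $L^0=0$, and $|L^n-B|\le3\cdot2^{-n}$. Let $m_n=(n+2)^2$. Let $b_n$ be $1$-periodic, equal to $1$ on $[0,1-1/m_n[$ and to $1-m_n$ on $[1-1/m_n,1[$; it has mean zero. Define $G_0=[0,1]$ and
\[
A^n=b_n(\cdot/p_n)\one_{G_n}(L^{n+1}-L^n),\qquad G_{n+1}=G_n\cap\{b_n(\cdot/p_n)=1\},
\]
choosing the $p_n$ successively by Lemma \ref{L_osc}(i), with $a=5m_n2^{-n}$. Then $A=\sum_nA^n$ is orthogonal. On $G=\bigcap_nG_n$ we have $A=B$. On $G_n\setminus G_{n+1}$ we have $A\in2^{-n-1}\Z$. Since $\sum_n1/m_n<2/3$, we also have $|G\cap[0,t]|\ge t/3$ for all $t$. So $d\P\,d\br M$ charges $G$.

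Choose $0<\kappa_n\le2^{-n-3}$ so small that $\kappa=\sum_n\kappa_n\one_{G_n\setminus G_{n+1}}$ has finite variation, and set $X=A+\kappa B$. This is a weak Dirichlet process with $d\br{X^c,M}=\kappa\,d\br M$, which vanishes on $G$. For $t\in G$ let $v(t,x)=x$. For $t\in G_n\setminus G_{n+1}$ let $v(t,\cdot)$ be a fixed smooth function of period $2^{-n-1}$, equal to $x/\kappa_n$ for $|x|\le\kappa_n$. Then $M=v(\cdot,X)$.\qed

\subsection{Proof of (d)}

We add oscillations in the manner of Nash \cite{Na}. Take $\mathcal F_t=\mathcal G_t$ and $M=B$. Put
\[
L^n_t=B_{(t-8^{-n})^+},\qquad H^n=(2^{-n}+L^{n+1}-L^n)^{1/2}.
\]
The $H^n$ are continuous and delayed, $H^n\le2^{(1-n)/2}$, and $\sum_{n\ge0}(H^n)^2=2+B$. Let $b(t)=\sqrt2\cos2\pi t$, so that $b$ and $b^2-1$ have mean zero. The sums $S^n=\sum_{k<n}b(\cdot/p_k)H^k$ are delayed and uniformly bounded, and
\[
(S^{n+1})^2-(S^n)^2-(H^n)^2=b(\cdot/p_n)\,2S^nH^n+(b^2-1)(\cdot/p_n)\,(H^n)^2 .
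\]
Choose the $p_n$ successively so that Lemma \ref{L_osc}(i) applies to $b(\cdot/p_n)H^n$ and to both terms on the right, with $a=C2^{-n/2}$. Then $X^1=\lim_nS^n$ and $X^2=(X^1)^2-2-B$ are continuous and orthogonal. Finally $M=v(X)$ for $v(x)=x_1^2-x_2-2$.\qed

\subsection{Proof of (e)}

We work in the filtration of $W$.

\emph{Step 1: construction.} A \emph{cell} is a deterministic interval $I=[a,a+h^2]$ equipped with a sign; we call $h$ its scale. For $t\in I$, let $\rho^I_t$ be $W_t-W_a$, stopped when it reaches $\pm h$ or at the midpoint of $I$, whichever comes first. Start from the cell $[0,1]$ with sign $+1$, and put $A^0=V^0=\rho^{[0,1]}$. We cut the cells one at a time, generation by generation and from left to right.

At step $k\ge0$, let $I$ be the cell to be cut, with scale $h$ and sign $\sigma$. Divide it into an even number $m_k\ge4$ of equal blocks. The last fraction $2^{-k-2}$ of each block is called a transit, and the rest is a new cell $I'$. The new cells have a common scale $h'\le h/2$, and we give them alternating signs $\sigma'$. Define continuous adapted processes $d,r$ on $I$, starting from zero, as follows.
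\begin{itemize}
\item On $I'$, $d$ is constant and $r=\rho^{I'}$.
\item On the first half of the next transit, $d$ is constant and $r$ returns linearly to zero.
\item On the second half, $r=0$ and $d$ moves linearly to $\rho^I_{\max I'}$ rounded towards zero to a multiple of $10h'$. In the last block there is no rounding.
\end{itemize}
Set
\[
V^{k+1}=V^k+\one_I\,(d+r-\rho^I),\qquad A^{k+1}=A^k+\one_I\,(\sigma d+\sigma'r-\sigma\rho^I).
\]
These corrections vanish at both ends of $I$ and are bounded by $3h$. The cells of generation $n$ are disjoint and have scale at most $2^{-n}$. So $A^k$ and $V^k$ converge uniformly to continuous adapted processes $A$ and $V$. The union $G_k$ of the cells still uncut after $k$ steps decreases to a set $G$ with $|G|\ge1/2$.

\emph{Step 2: $V$ is a Lipschitz function of $A$.} Fix $t$ and follow the nested blocks containing $t$. This gives finite or infinite expansions
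\[
V_t=\sum_nd_n,\qquad A_t=\sum_n\sigma_nd_n,\qquad|d_n|\le h_n ,
\]
in which $d_n\in10h_{n+1}\Z$ unless $n$ is the last index. The number of terms, the signs $\sigma_n$ and the scales $h_n$ are deterministic, and $h_{n+1}\le h_n/2$. Suppose the expansions for $\omega$ and $\omega'$ first differ at $n$. Then the later differences sum in absolute value to at most $\frac25|d_n(\omega)-d_n(\omega')|$. Hence
\[
|V_t(\omega)-V_t(\omega')|\le3\,|A_t(\omega)-A_t(\omega')|.
\]
Choose a sequence $(\omega_i)$ whose paths are uniformly dense among the paths of $(A,V)$, and put $F(t,x)=\inf_i\{V_t(\omega_i)+3|x-A_t(\omega_i)|\}$. Then $F$ is Borel, it is $3$-Lipschitz in $x$, and $V=F(\cdot,A)$.

\emph{Step 3: separation of scales.} Let $P$ be either correction made at step $k$. We claim that
\begin{equation}\label{energy}
\E\|P\|_\eps^2\le C\,|I|\min(1,h'^2/\eps),
\end{equation}
with $C$ absolute. For $\eps\ge h'^2$ this follows from $\E P_t^2\le Ch'^2\one_I(t)$. Let $\eps<h'^2$. The martingale part of $P$ has bracket at most $4|I|$, which bounds its contribution. The finite variation part has variation $w_j$ on the $j$-th block, with $\E w_j^2\le Ch'^2$. An interval of length $\eps$ meets at most two blocks, so this part contributes at most $2\sum_j\E w_j^2\le C|I|$. This proves \eqref{energy}.

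The martingale parts of $V^k$ and $A^k$ are $\int H^k\,dW$ and $\int\sigma^kH^k\,dW$. Here $H^k$ is the indicator of the times in an uncut cell $I$ before $\rho^I$ is stopped, and $\sigma^k$ is the sign of that cell. The finite variation parts have deterministic Lipschitz constants. So there are numbers $\eps_k\downarrow0$, with $\eps_k$ fixed before step $k$, such that these parts have $\|\cdot\|_\eps\le2^{-k}$ for $\eps\le\eps_k$. We choose $m_k$ so large that $h'^2\le4^{-k}\eps_k$.

Let $k=k(\eps)$ be defined by $\eps_{k+1}<\eps\le\eps_k$. By \eqref{energy}, the correction of step $k$ has $(\E\|P\|_\eps^2)^{1/2}\le C|I|^{1/2}$, which tends to zero as $k\to\infty$. For a step $j>k$ the bound is $C2^{-j}$. Consequently, in $L^2(\P)$ as $\eps\to0$,
\begin{equation}\label{approx}
\Big\|V-\int H^{k(\eps)}dW\Big\|_\eps\to0,\qquad\Big\|A-\int\sigma^{k(\eps)}H^{k(\eps)}dW\Big\|_\eps\to0 .
\end{equation}

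\emph{Step 4: the covariations.} The time for which $\rho^I$ runs is at most $|I|$. By scaling its mean is $\kappa|I|$, with an absolute constant $\kappa>0$. These times are independent for disjoint cells, and the largest length of an uncut cell tends to zero. A variance estimate and the alternation of signs give
\begin{equation}\label{lln}
\int_0^tH^k_s\,ds\to\kappa\,|G\cap[0,t]|,\qquad\int_0^t\sigma^k_sH^k_s\,ds\to0\qquad\text{u.c.p.}
\end{equation}

Let $\Lambda^\eps$ be either of the martingales in \eqref{approx}. Let $N$ be a fixed continuous local martingale, or $\Lambda^\eps$ itself. Then $C_\eps(\Lambda^\eps,N)-\br{\Lambda^\eps,N}\to0$ u.c.p. Indeed, by It\^o's formula and stochastic Fubini this difference equals
\[
\int\bar\Lambda^\eps\,dN+\int\bar N\,d\Lambda^\eps,\qquad\text{where }\bar S_r=\frac1\eps\int_{(r-\eps)^+}^r(S_r-S_s)\,ds,
\]
up to boundary terms. The integrands and the boundary terms are controlled by the oscillations of $\Lambda^\eps$, $N$ and their bracket over intervals of length $\eps$. These tend to zero in probability, because $d\br{\Lambda^\eps}\le dt$.

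For fixed $N$ we have $d\br{W,N}\ll ds$. Since $|H^k|\le1$, the convergences \eqref{lln} extend to integrals against $d\br{W,N}$. With \eqref{approx} we obtain
\[
[A,N]=0,\qquad[V,N]=\kappa\int_0^\cdot\one_G\,d\br{W,N}.
\]
In the same way, $A$ and $V$ both have quadratic variation $\kappa|G\cap[0,t]|$. Put $M=\kappa\int\one_G\,dW$ and $X=(A,V-M)$. Then $X$ is orthogonal, (Q) and (C) hold, and $M=v(\cdot,X)$ for $v(t,x)=F(t,x_1)-x_2$.\qed

\subsection{Proof of (f)}

\emph{Step 1: a flat right inverse of $v$.} By the Banach--Zarecki theorem, there is a bounded Borel null set $E$ such that $v(E)$ is not null. Parametrize the graph of $v$ by arc length, as $(x(s),y(s))$, and let $S=x^{-1}(E)$. Then $|S|>0$, because $y$ is Lipschitz and $y(S)=v(E)$. Almost everywhere on $S$ we have $x'=0$ and $|y'|=1$.

By Egorov's theorem there is a compact set $S'\subset S$ of positive measure on which $x'=0$, $y'$ is constant, and the difference quotients converge uniformly. Taking $S'$ of small diameter makes $y$ bi-Lipschitz on it. So $F=y(S')$ is compact and $|F|>0$. By Whitney's extension theorem, $x\circ(y|_{S'})^{-1}$ extends to a function $w\in C^1(\R)$ with $w'=0$ on $F$. On $F$ we have $v\circ w=\mathrm{id}$.

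\emph{Step 2: a martingale with values in $F$.} We use the classical gap diffusion on $F$. Start $W$ at a point of $]\min F,\max F[$, and let $\tau$ be its exit time from this interval. Put
\[
\Lambda_u=\int_0^{u\wedge\tau}\one_F(W_s)\,ds,\qquad\theta_t=\inf\{u:\Lambda_u>t\}\wedge\tau,\qquad\mathcal F_t=\mathcal G_{\theta_t}.
\]
Then $Y_t=W_{\theta_t}$ is a bounded c\`adl\`ag martingale with values in $F$. The martingale $M_t=\int_0^{\theta_t}\one_F(W)\,dW$ is continuous and nonzero, with $\br M_t=t\wedge\Lambda_\tau$. So (C) holds.

For a bounded gap $I$ of $F$, consider the martingale $\int_0^{\theta_t}\one_I(W)\,dW$. By Tanaka's formula, it is the projection of $Y_t$ onto $\bar I$, plus a constant and a difference of local times. This projection is c\`adl\`ag and takes only two values, so the martingale has finite variation. Summing over the gaps in $L^2$ shows that $Y-Y_0-M$ is a purely discontinuous martingale. Hence $(Y,Z,U)$, with $Z=1$ and $U_t(e)=e$, solves \eqref{BSDE} with zero generators when $\mu$ is the jump measure of $Y$.

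Finally let $X=w(Y)$, so that $Y=v(X)$. Condition (Q) holds because $w$ is Lipschitz on $F$. By Theorem \ref{T_chain}, $X$ is a weak Dirichlet process with $X^c=\int w'(Y)\,dM=0$.\qed

\end{document}
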